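\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Nt}{\widetilde{\mathfrak{N}}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pH}{{}^{p}\!H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}

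\begin{document}
\title[The exotic Lusztig--Vogan bijection]{A short proof of the exotic Lusztig--Vogan bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nandakumar proved that the dominant weights of $G=Sp_{2n}(\C)$ are in canonical bijection with the irreducible equivariant vector bundles on the orbits of Kato's exotic nilpotent cone $\N$. He did so by identifying the perverse coherent $t$-structure on $D^b(Coh^G(\N))$ with the $t$-structure of a generating quasi-exceptional set. We give a simpler proof of the whole theorem. The simple objects are found directly, from the fact that every perverse coherent sheaf is a perverse cohomology object of a finite complex of free sheaves, and generation is then a corollary. No resolutions of orbit closures, Grauert--Riemenschneider vanishing, multiplicity formulas or gluing of $t$-structures are needed.
\end{abstract}
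\maketitle
\tableofcontents

\section{Introduction}

The Lusztig--Vogan bijection matches the dominant weights of a complex simple group with the irreducible equivariant vector bundles on its nilpotent orbits. Bezrukavnikov \cite{bez} obtained it by labelling the simple perverse coherent sheaves on the nilpotent cone in two ways.

Take now $G=Sp(\mathbb{V})$, where $\mathbb{V}$ is a complex symplectic space of dimension $2n$. Put $\mathfrak{s}=\{x\in\End(\mathbb{V}) \mid \langle xv,v\rangle=0 \text{ for all } v\}$. The exotic nilpotent cone is the variety
\[ \N=\{(v,x)\in \mathbb{V}\oplus\mathfrak{s} \mid x \text{ is nilpotent}\}, \]
of dimension $2d$, where $d=n^2$. Let $\mathbb{O}$ be the set of pairs $(O,L)$, with $O\subset\N$ a $G$-orbit and $L$ an isomorphism class of irreducible representations of its isotropy group. These pairs index the simple objects $IC(O,L)$ in the heart $\cP$ of the middle perverse coherent $t$-structure on $\D=D^b(Coh^G(\N))$.

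Let $\Lambda=\bigoplus_i\mathbb{Z}\epsilon_i$ be the weight lattice, $\Lambda^+$ the set of dominant weights, and $\theta=\frac12(\epsilon_1+\cdots+\epsilon_n)$. Write $\lambda\le\mu$ if $\lambda_1+\cdots+\lambda_k\le\mu_1+\cdots+\mu_k$ for all $k$. With $\pi:\Nt\to\N$ the exotic Springer resolution, set
\[ \nabla_\nu=R\pi_*\cO_{\Nt}(\nu)[d]\quad(\nu\in\Lambda),\qquad \triangle_\lambda=\nabla_{-\lambda-2\theta}\quad(\lambda\in\Lambda^+). \]
Our aim is a short proof of the main theorem of Nandakumar's paper \cite{nan}. The terms in it are recalled in Sections \ref{recq} and \ref{recp}.

\begin{theorem*} Give $\Lambda^+$ any total order refining $\le$.
\begin{enumerate}
\item The $\nabla_\lambda$, $\lambda\in\Lambda^+$, form a quasi-exceptional set with dual set $\{\triangle_\lambda\}$, and they generate $\D$ as a triangulated category.
\item The $t$-structure of this set is the middle perverse coherent $t$-structure.
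\item The category $\cP$ is quasi-hereditary, with standard objects $\triangle_\lambda$ and costandard objects $\nabla_\lambda$. Each $\nabla_\lambda$ has a unique simple subobject $S_\lambda$, and the rule $S_\lambda\simeq IC(O,L)$ defines a bijection $\Lambda^+\leftrightarrow\mathbb{O}$.
\end{enumerate}
\end{theorem*}

For dominant weights, $\lambda\le\mu$ holds exactly when $\lambda+\theta$ is in the convex hull of the Weyl group orbit of $\mu+\theta$. So the total orders allowed here are those of \cite{nan}.

Kato introduced $\N$ in his work on affine Hecke algebras \cite{kato1}, and its orbits were studied further in \cite{enhanced,kato2}. The proof in \cite{nan} is modelled on \cite{bez}, as is Achar's treatment of the ordinary nilpotent cone in good characteristic \cite{achar}. In these papers one first shows that the $\nabla_\lambda$ generate $\D$, then obtains a $t$-structure by gluing, and finally compares it with the perverse one. Generation is the step that needs the geometry of individual orbits. In \cite{bez} it rests on the Jacobson--Morozov resolutions, and in \cite{nan} on the resolutions built by Achar, Henderson and Sommers \cite{special} from the combinatorics of bipartitions. Nandakumar suggested that the latter might be avoidable, and our proof confirms this.

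The argument runs as follows.

\textbf{Section 2}: We apply the Borel--Weil--Bott theorem to a symmetric algebra and to an exterior algebra. Comparing the two answers gives everything we need about dominant line bundles on $\Nt$, including $R\pi_*\cO_{\Nt}=\cO_\N$. This replaces both the Grauert--Riemenschneider theorem and the computation with partition functions in \cite{nan}.

\textbf{Section 3}: We construct morphisms $\triangle_\lambda\to\nabla_\lambda$ and check the axioms of a quasi-exceptional set, leaving generation aside.

\textbf{Section 4}: We define $S_\lambda$ as the image of $\triangle_\lambda\to\nabla_\lambda$ in $\cP$. These objects satisfy the conclusion of Schur's lemma, so every complex built from them has perverse cohomology filtered by them. This applies to finite complexes of free sheaves, and hence shows that every object of $\cP$ is so filtered. The Theorem follows.

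Several ingredients are borrowed, although we include their proofs. The Koszul argument of Section 2 adapts the method of Hesselink \cite{hesselink} and Broer \cite{broer} for the ordinary nilpotent cone. Section 3 condenses \cite[Propositions 3 and 4]{bez} and their exotic versions in \cite{nan}; the first of these goes back to Demazure \cite{demazure}. The twisted Weyl group action and Lemma \ref{perverse} are from \cite{nan}. Lemma \ref{schur} is Ringel's simplification lemma \cite{ringel}; compare \cite[Lemma 3]{bez}. What is new, as far as we know, is to combine that lemma with truncated free resolutions (Proposition \ref{all}). This removes both the orbit-by-orbit proof of generation and the gluing.

\section{Geometry of the exotic Springer resolution}

\subsection{Recollections}

Let $B\subset G$ be the Borel subgroup with roots $\epsilon_i\pm\epsilon_j$ $(i<j)$ and $2\epsilon_i$. Let $\rho$ be their half-sum, and $W$ the Weyl group, with length function $\ell$ and longest element $w_0=-1$. The nonzero weights of $E=\mathbb{V}\oplus\mathfrak{s}\simeq\mathbb{V}\oplus\wedge^2\mathbb{V}$ have multiplicity one. The positive ones form the set
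\[ \Psi=\{\epsilon_i\pm\epsilon_j \mid i<j\}\cup\{\epsilon_i\} \]
of positive roots of type $B_n$. Thus $|\Psi|=d=\dim G/B$, each $w\in W$ makes exactly $\ell(w)$ elements of $\Psi$ negative, and
\begin{equation}\label{rho} \rho=\theta+\tfrac12\sum_{\beta\in\Psi}\beta. \end{equation}
We use the order $\le$ on all of $\Lambda\otimes\mathbb{R}$. Its positive cone is spanned by $\Psi$, so $wy\le y$ for $w\in W$ and dominant $y$. Only finitely many dominant weights lie below a given one, which allows induction on $\Lambda^+$.

Let $E^+\subset E$ be the sum of the weight spaces for $\Psi$, let $\Nt=G\times_BE^+$, and let $\pi(g,e)=ge$. We quote only the facts about $\N$ that are needed to state the Theorem: \emph{the map $\pi:\Nt\to\N$ is a projective resolution of singularities, and $\N$ has finitely many $G$-orbits, all of even dimension} (see \cite{kato1,kato2} and \cite[Section 6]{enhanced}).

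A $B$-module $M$ gives a vector bundle $\cL(M)$ on $G/B$. Put $\cO_{G/B}(\nu)=\cL(\C_{-\nu})$, and let $\cO_{\Nt}(\nu)$ be its pullback. Let $V_\mu\simeq V_\mu^*$ be the irreducible $G$-module of highest weight $\mu$. The Borel--Weil--Bott theorem says that $H^i(G/B,\cO_{G/B}(\nu))$ is $V_\mu$ if $w(\nu+\rho)=\mu+\rho$ with $\mu\in\Lambda^+$ and $\ell(w)=i$, and is zero if there are no such $w$ and $\mu$.

\subsection{Cohomology of dominant line bundles}

\begin{proposition}\label{coh} Let $\lambda\in\Lambda^+$ and $M^i=H^i(\Nt,\cO_{\Nt}(\lambda))$.
\begin{enumerate}
\item The module $V_\lambda$ occurs exactly once in $\bigoplus_iM^i$, namely in $M^0$. Every other $V_\mu$ that occurs has $\mu>\lambda$.
\item We have $M^i=0$ for $i>0$, and $V_\lambda$ generates $M^0$ over $\C[E]$.
\end{enumerate}
\end{proposition}

\begin{proof} (1) Pushing forward to $G/B$ gives
\[ M^i=\bigoplus_{k\ge0}H^i\bigl(G/B,\ \cL(\mathrm{Sym}^k(E^+)^*)\otimes\cO_{G/B}(\lambda)\bigr). \]
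The terms with $k=0$ contribute just $V_\lambda\subset M^0$. For $k>0$ the bundle is filtered by line bundles $\cO_{G/B}(\nu)$ with $\nu>\lambda$. If one of these contributes $V_\mu$, then $\mu+\rho$ is the dominant element of $W(\nu+\rho)$, so $\mu\ge\nu>\lambda$.

(2) Since $\pi$ is proper, the $M^i$ are finitely generated graded $\C[E]$-modules. Let $m\ge0$ be maximal with $M^m\ne0$, and let $\m\subset\C[E]$ be the ideal of the origin. Put $\xi=\cL((E/E^+)^*)$. As $\Nt$ is a subbundle of $G/B\times E$, its structure sheaf has a Koszul resolution with terms $\wedge^j\xi\boxtimes\cO_E$, whose differentials vanish on $G/B\times\{0\}$. Base change to the origin therefore gives
\[ R\Gamma(\Nt,\cO_{\Nt}(\lambda))\otimes^L_{\C[E]}\C\simeq\bigoplus_jR\Gamma\bigl(G/B,\wedge^j\xi\otimes\cO_{G/B}(\lambda)\bigr)[j] \]
(compare \cite[Chapter 5]{weyman}). In degree $m$ this is an isomorphism of $G$-modules
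\[ M^m/\m M^m\simeq\bigoplus_jH^{m+j}\bigl(G/B,\wedge^j\xi\otimes\cO_{G/B}(\lambda)\bigr). \]
The left side is nonzero by the graded Nakayama lemma. Let $V_\mu$ occur in it.

The bundle $\wedge^j\xi$ is filtered by line bundles $\cO_{G/B}(-\sum_{\beta\in I}\beta)$ with $I\subset\Psi$ and $|I|\le j$. So $\mu+\rho=w(\lambda+\rho-\sum_{\beta\in I}\beta)$ for some such $j$ and $I$, and some $w$ of length $m+j$. Since $w$ permutes the pairs $\pm\beta$, formula \eqref{rho} gives
\begin{align*}
\mu+\rho&=w(\lambda+\theta)+\tfrac12\sum_{\beta\in\Psi\setminus I}w\beta-\tfrac12\sum_{\beta\in I}w\beta\\
&\le\lambda+\theta+\tfrac12\sum_{\beta\in\Psi}\beta=\lambda+\rho.
\end{align*}
But $\mu\ge\lambda$ by (1), so equality holds. Hence $\mu=\lambda$ and $I=\{\beta\in\Psi\mid w\beta<0\}$. Then $m+j=\ell(w)=|I|\le j$, so $m=0$. It also follows that $V_\lambda$ maps onto $M^0/\m M^0$, and therefore generates $M^0$.
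\end{proof}

\begin{corollary}\label{free} For $\mu\in\Lambda^+$ there is a distinguished triangle
\[ K\to V_\mu\otimes\cO_\N[d]\to\nabla_\mu\to K[1], \]
where $K$ is an iterated extension of objects $\nabla_\eta$ with $\eta$ a weight of $V_\mu$.
\end{corollary}

\begin{proof} For $\lambda=0$, Proposition \ref{coh} says that $\cO_{\Nt}$ has no higher cohomology and that $\C[E]\to H^0(\Nt,\cO_{\Nt})$ is onto. The kernel of this map is the ideal of $\pi(\Nt)=\N$. Thus $R\pi_*\cO_{\Nt}=\cO_\N$. A $B$-stable flag in $V_\mu$ filters $V_\mu\otimes\cO_{\Nt}$ by the line bundles $\cO_{\Nt}(\eta)$, with $\cO_{\Nt}(\mu)$ as top quotient. Now apply $R\pi_*(-)[d]$.
\end{proof}

\section{A quasi-exceptional set in $D^b(Coh^G(\N))$}

\subsection{Recollections}\label{recq}

We need only definitions here. Write $\Hom^i(X,Y)=\Hom(X,Y[i])$ and $\Hom^\bullet=\bigoplus_i\Hom^i$. Angle brackets around a set of objects denote its closure under extensions. The triangulated subcategory generated by a set is the closure of its shifts under extensions; direct summands are not added.

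\begin{definition} Objects $\nabla_a$, indexed by a totally ordered set, form a \emph{quasi-exceptional set} with \emph{dual set} $\{\triangle_a\}$ if:
\begin{itemize}
\item $\Hom^\bullet(\nabla_a,\nabla_b)=0=\Hom^\bullet(\triangle_b,\nabla_a)$ for $a\prec b$;
\item $\End(\nabla_a)=\C$, and $\Hom^i(\nabla_a,\nabla_a)=0$ for $i<0$;
\item there is a morphism $\triangle_a\to\nabla_a$ whose cone lies in the triangulated subcategory generated by the $\nabla_b$ with $b\prec a$.
\end{itemize}
When the $\nabla_a$ generate the category, the \emph{$t$-structure of the set} is the pair
\[ \D^{q,\le0}=\langle\triangle_a[i]\mid i\ge0\rangle,\qquad\D^{q,\ge0}=\langle\nabla_a[i]\mid i\le0\rangle. \]
\end{definition}

The third condition is taken in the form used in \cite{achar}. It implies the isomorphism in a Verdier quotient required in \cite{bez,nan}. We will not assume that the displayed pair is a $t$-structure.

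\begin{definition} An abelian category of finite length, with totally ordered simple objects $S_a$, is \emph{quasi-hereditary} (in the sense of \cite{bez}) if there are maps $\triangle_a\twoheadrightarrow S_a\hookrightarrow\nabla_a$ such that:
\begin{itemize}
\item the kernel of the first and the cokernel of the second have only composition factors $S_b$ with $b\prec a$;
\item $\Ext^i(\triangle_a,S_b)=0=\Ext^i(S_b,\nabla_a)$ for $b\prec a$ and $i=0,1$.
\end{itemize}
The $\triangle_a$ and $\nabla_a$ are then called \emph{standard} and \emph{costandard} objects.
\end{definition}

\subsection{Verifying the axioms}

Let $W$ act on $\Lambda$ by $w\cdot\nu=w(\nu+\theta)-\theta$, so that $\triangle_\lambda=\nabla_{w_0\cdot\lambda}$. A weight $\nu$ is dominant exactly when $\nu+\theta$ is. Hence the orbit $W\cdot\nu$ contains a unique dominant weight $\nu^+$, which is its largest element. For $\lambda\in\Lambda^+$, let $\D_{<\lambda}$ be the triangulated subcategory generated by the $\nabla_\mu$ with $\mu\in\Lambda^+$ and $\mu<\lambda$.

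By \eqref{rho}, the canonical bundle of $\Nt$ is $\cO_{\Nt}(-2\rho+\sum_{\beta\in\Psi}\beta)=\cO_{\Nt}(-2\theta)$. Grothendieck--Serre duality $\mathbb{D}$ commutes with $R\pi_*$, so
\begin{equation}\label{dual} \mathbb{D}\nabla_\nu\simeq\nabla_{-\nu-2\theta}=\nabla_{w_0\cdot\nu}\qquad(\nu\in\Lambda). \end{equation}

\begin{lemma}\label{weights} Let $\lambda\in\Lambda^+$ and $\eta\in\Lambda$. If $\eta$ is a weight of $V_\lambda$, then $\eta^+\le\lambda$. If $\eta$ lies on the open segment between two distinct points of $W\cdot\lambda$, then $\eta^+<\lambda$. \end{lemma}

\begin{proof} Write $\eta^+=w\eta+(w\theta-\theta)$. In the first case, $w\eta\le\lambda$ and $w\theta\le\theta$. In the second, $\eta^+$ also lies strictly between two distinct points of $W\cdot\lambda$. Both are $\le\lambda$, and at least one is $<\lambda$. \end{proof}

\begin{proposition}\label{reflect} For $\lambda\in\Lambda^+$ and $\nu\in W\cdot\lambda$, there is a morphism $\nabla_\nu\to\nabla_\lambda$ with cone in $\D_{<\lambda}$. \end{proposition}

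\begin{proof} By induction on $\lambda$, we may assume that $\nabla_\eta\in\D_{<\lambda}$ whenever $\eta^+<\lambda$. Morphisms with cone in $\D_{<\lambda}$ are closed under composition, and every element of $W\cdot\lambda$ other than $\lambda$ is increased by some simple reflection. So it is enough to find such a morphism $\nabla_{s\cdot\nu}\to\nabla_\nu$ when $s$ is the reflection in a simple root $\alpha$ and $s\cdot\nu<\nu$.

Let $\beta\in\{\alpha,\alpha/2\}$ be the corresponding simple root of $\Psi$. As $s$ permutes $\Psi\setminus\{\beta\}$, formula \eqref{rho} gives $s\theta=\theta-\alpha+\beta$. Hence
\[ s\cdot\nu=\nu-\beta-k\alpha,\qquad\text{where } k=\langle\nu-\beta+\rho,\check\alpha\rangle. \]
The integer $k$ is nonnegative because $s\cdot\nu<\nu$. Let $P\supset B$ be the minimal parabolic for $\alpha$, and $q:G/B\to G/P$ the projection. Let $\cM$ be the pullback to $\Nt$ of
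\[ q^*q_*\cO_{G/B}(\nu-\beta+\rho)\otimes\cO_{G/B}(-\rho). \]
The displayed bundle is a sum of copies of $\cO_{\mathbb{P}^1}(-1)$ on each fibre of $q$. By the Borel--Weil theorem for $SL_2$, the bundle $\cM$ is filtered by the $\cO_{\Nt}(\nu-\beta-j\alpha)$, $0\le j\le k$, with $j=k$ giving a subbundle and $j=0$ a quotient. We obtain maps
\begin{equation}\label{zigzag} \cO_{\Nt}(s\cdot\nu)\hookrightarrow\cM,\qquad\cM(\beta)\twoheadrightarrow\cO_{\Nt}(\nu). \end{equation}
The cokernel of the first and the kernel of the second are filtered by line bundles $\cO_{\Nt}(\eta)$ with $\eta$ strictly between $s\cdot\nu$ and $\nu$. By Lemma \ref{weights}, $R\pi_*$ takes both maps to morphisms with cone in $\D_{<\lambda}$.

The sum $E'$ of the weight spaces for $\Psi\setminus\{\beta\}$ is stable under $B$ and $s$, hence under $P$. The divisor $Y=G\times_BE'\subset\Nt$ is cut out by the section of $\cO_{\Nt}(-\beta)$ given by $E^+\to E^+/E'=\C_\beta$. So there is an exact sequence
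\[ 0\to\cM(\beta)\to\cM\to\cM|_Y\to0. \]
Now $\pi|_Y$ factors through the $\mathbb{P}^1$-bundle $Y\to G\times_PE'$, on whose fibres $\cM$ has no cohomology. Thus $R\pi_*(\cM|_Y)=0$ and $R\pi_*\cM\simeq R\pi_*(\cM(\beta))$. Composing this isomorphism with the direct images of the maps \eqref{zigzag} gives the required morphism.
\end{proof}

For each $\lambda\in\Lambda^+$, fix a morphism $\phi_\lambda:\triangle_\lambda\to\nabla_\lambda$ with cone in $\D_{<\lambda}$.

\begin{proposition}\label{hom} Let $\lambda,\mu\in\Lambda^+$.
\begin{enumerate}
\item If $\mu\not\ge\lambda$, then $\Hom^\bullet(\nabla_\nu,\nabla_\lambda)=0$ for all $\nu\in W\cdot\mu$.
\item If $\mu\ne\lambda$, then $\Hom^\bullet(\triangle_\mu,\nabla_\lambda)=0$.
\item We have $\End(\nabla_\lambda)=\C$ and $\Hom^i(\nabla_\lambda,\nabla_\lambda)=0$ for $i<0$. The morphism $\phi_\lambda$ is nonzero and spans $\Hom(\triangle_\lambda,\nabla_\lambda)$.
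\end{enumerate}
In particular, for any total order refining $\le$, the $\nabla_\lambda$ form a quasi-exceptional set with dual set $\{\triangle_\lambda\}$.
\end{proposition}

\begin{proof} (1) Write $h^i(X)=\Hom^i(X,\nabla_\lambda)$. Every $\mu'<\mu$ also satisfies $\mu'\not\ge\lambda$, so by induction on $\mu$ all the $h^i$ vanish on $\D_{<\mu}$. By Proposition \ref{reflect}, $h^i(\nabla_\eta)$ is then zero if $\eta^+<\mu$, and isomorphic to $h^i(\nabla_\mu)$ if $\eta^+=\mu$.

We show that $h^i(\nabla_\mu)=0$ by induction on $i$. This is clear for $i\ll0$. If $h^{i-1}(\nabla_\mu)=0$, then by Lemma \ref{weights} the object $K$ of Corollary \ref{free} has $h^{i-1}(K)=0$. Hence $h^i(\nabla_\mu)$ embeds in
\[ h^i(V_\mu\otimes\cO_\N[d])=\Hom_G\bigl(V_\mu,H^i(\Nt,\cO_{\Nt}(\lambda))\bigr), \]
where we used that $\N$ is affine and $G$ is reductive. This group is zero by Proposition \ref{coh}(1).

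(2) By \eqref{dual}, $\Hom^\bullet(\triangle_\mu,\nabla_\lambda)\simeq\Hom^\bullet(\triangle_\lambda,\nabla_\mu)$. If these are nonzero, then (1) gives $\mu\ge\lambda$ and $\lambda\ge\mu$.

(3) By Proposition \ref{coh}, $\nabla_\lambda[-d]$ is a sheaf, generated by the only copy of $V_\lambda$ among its sections. This and Schur's lemma give the first sentence. By (1), $\Hom^\bullet(-,\nabla_\lambda)$ kills the cone of $\phi_\lambda$. So composition with $\phi_\lambda$ is an isomorphism $\End(\nabla_\lambda)\to\Hom(\triangle_\lambda,\nabla_\lambda)$.
\end{proof}

\section{Perverse coherent sheaves}

\subsection{Recollections}\label{recp}

For the middle perversity $p(O)=-\frac12\dim O$, put
\[ \D^{p,\le0}=\{X\in\D\mid\dim\supp\mathcal{H}^i(X)\le-2i\text{ for all }i\}, \]
where $\dim\emptyset=-\infty$, and put $\D^{p,\ge0}=\mathbb{D}(\D^{p,\le0})$. Since $\N$ has finitely many orbits, all of even dimension, the general theory of perverse coherent sheaves gives the following. See \cite[Lemma 5(a), Theorem 1 and Corollary 4]{deligne}, published in expanded form as \cite{ab}.

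\begin{theorem}\label{ic} The pair $(\D^{p,\le0},\D^{p,\ge0})$ is a $t$-structure on $\D$. Intermediate extension gives a bijection $(O,L)\mapsto IC(O,L)$ from $\mathbb{O}$ to the set of isomorphism classes of simple objects in its heart $\cP$. \end{theorem}

We write $\pH^i:\D\to\cP$ for the cohomology functors. As $\dim\N=2d$, the definition shows that
\begin{equation}\label{amplitude} \mathcal{H}^i(X)=0\text{ for all }i>-d\quad\Longrightarrow\quad X\in\D^{p,\le0}. \end{equation}
Applying this to shifts of $X$ and $\mathbb{D}X$, we see that the $t$-structure is bounded.

\subsection{The simple objects}

\begin{lemma}\label{perverse} Every $\nabla_\nu$, $\nu\in\Lambda$, lies in $\cP$. \end{lemma}

\begin{proof} The $G$-orbit of $(B,wB)$ in $G/B\times G/B$ has dimension $d+\ell(w)$. Over it, the fibres of $\Nt\times_\N\Nt$ are copies of $E^+\cap wE^+$, of dimension $d-\ell(w)$. So $\dim(\Nt\times_\N\Nt)=2d$. It follows that for $i\ge0$, the closed subset of $\N$ over which the fibres of $\pi$ have dimension at least $i$ has dimension at most $2d-2i$. This subset contains the support of $R^i\pi_*\cO_{\Nt}(\nu)=\mathcal{H}^{i-d}(\nabla_\nu)$, by \cite[III.11.2]{hartshorne}. Hence $\nabla_\nu\in\D^{p,\le0}$ for all $\nu$, and \eqref{dual} then gives $\nabla_\nu\in\D^{p,\ge0}$. \end{proof}

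\begin{definition} For $\lambda\in\Lambda^+$, let $S_\lambda$ be the image of $\phi_\lambda$ in $\cP$. For $\Omega\subset\Lambda^+$, let $\cF_\Omega\subset\cP$ be the full subcategory of objects having a finite filtration with subquotients among the $S_\mu$, $\mu\in\Omega$. We write $\cF_{<\lambda}$ when $\Omega=\{\mu\in\Lambda^+\mid\mu<\lambda\}$. \end{definition}

We do not yet know that $S_\lambda$ is simple. But it is nonzero, and $\Hom(S_\mu,S_\lambda)$ embeds in $\Hom(\triangle_\mu,\nabla_\lambda)$. So Proposition \ref{hom} gives
\begin{equation}\label{brick} \End(S_\lambda)=\C,\qquad\Hom(S_\mu,S_\lambda)=0\quad(\mu\ne\lambda). \end{equation}

\begin{lemma}\label{schur} If $Z$ lies in the triangulated subcategory generated by the $S_\mu$, $\mu\in\Omega$, then $\pH^i(Z)\in\cF_\Omega$ for all $i$. \end{lemma}

\begin{proof} The category $\cF_\Omega$ is closed under extensions. By the long exact sequence of a triangle, it is enough to show that it contains the kernel and cokernel of any morphism $f:X\to Y$ between its objects. We induct on the length of a filtration of $X$, the case $X=0$ being trivial. Let $S\simeq S_\mu$ be the first step of this filtration.

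If $f(S)=0$, then $f$ induces $\bar f:X/S\to Y$. The cokernels of $f$ and $\bar f$ agree, and $\ker f$ is an extension of $\ker\bar f$ by $S$. The induction hypothesis applies to $\bar f$.

If $f(S)\ne0$, choose a filtration $(Y_k)$ of $Y$ as in the definition of $\cF_\Omega$, and take $k$ minimal with $f(S)\subset Y_k$. The map $S\to Y_k/Y_{k-1}$ is nonzero, so it is an isomorphism by \eqref{brick}. Thus $f|_S$ is injective and $Y_k=Y_{k-1}\oplus f(S)$. In particular $Y/f(S)$, an extension of $Y/Y_k$ by $Y_{k-1}$, lies in $\cF_\Omega$. The induction hypothesis now applies to $X/S\to Y/f(S)$, which has the same kernel and cokernel as $f$.
\end{proof}

\begin{corollary}\label{triangular} For $\lambda\in\Lambda^+$, both $\ker\phi_\lambda$ and $\coker\phi_\lambda$ lie in $\cF_{<\lambda}$. \end{corollary}

\begin{proof} By induction on $\lambda$, we have $\nabla_\mu\in\cF_{<\lambda}$ for all dominant $\mu<\lambda$. So the cone of $\phi_\lambda$ lies in the triangulated subcategory generated by the $S_\mu$, $\mu<\lambda$. Its perverse cohomology objects are $\ker\phi_\lambda$ and $\coker\phi_\lambda$, and Lemma \ref{schur} applies. \end{proof}

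\begin{proposition}\label{all} We have $\cP=\cF_{\Lambda^+}$. Consequently $\cP$ has finite length, and the $S_\lambda$ are its simple objects, listed without repetition. \end{proposition}

\begin{proof} Let $\D'$ be the triangulated subcategory generated by all the $S_\lambda$. It contains $\nabla_\nu$ for dominant $\nu$ by Corollary \ref{triangular}, and then for all $\nu$ by Proposition \ref{reflect}. By Corollary \ref{free}, it contains every free sheaf $V\otimes\cO_\N$, where $V$ is a finite-dimensional $G$-module.

Let $X\in\cP$. Since $\N$ is affine, every equivariant coherent sheaf is a quotient of a free one. So there is a quasi-isomorphism $F^\bullet\to X$ from a bounded above complex of free sheaves. The terms of $F^\bullet$ in degrees $\ge-d-1$ form a finite subcomplex $Q$, and $Q\in\D'$. The cone of $Q\to X$ has cohomology sheaves only in degrees $\le-d-2$, so it lies in $\D^{p,\le-2}$ by \eqref{amplitude}. Therefore
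\[ X\simeq\pH^0(Q), \]
and $X\in\cF_{\Lambda^+}$ by Lemma \ref{schur}.

In particular, every nonzero object of $\cP$ contains some $S_\mu$. Thus every simple object is some $S_\mu$. Moreover, a nonzero subobject of $S_\lambda$ is all of $S_\lambda$, because any inclusion $S_\mu\to S_\lambda$ is an isomorphism by \eqref{brick}. The $S_\lambda$ are pairwise non-isomorphic, again by \eqref{brick}.
\end{proof}

\subsection{Comparing the two $t$-structures}

\begin{proof}[Proof of the Theorem] Consider the distinguished triangles
\[ (\coker\phi_\lambda)[-1]\to S_\lambda\to\nabla_\lambda\to,\qquad\triangle_\lambda\to S_\lambda\to(\ker\phi_\lambda)[1]\to. \]
By Corollary \ref{triangular} and induction on $\lambda$, they show that
\begin{equation}\label{span} S_\lambda\in\langle\nabla_\mu[i]\mid\mu\le\lambda,\ i\le0\rangle\cap\langle\triangle_\mu[i]\mid\mu\le\lambda,\ i\ge0\rangle, \end{equation}
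where $\mu$ runs over dominant weights.

By boundedness and Proposition \ref{all}, every object of $\D^{p,\ge0}$ is an iterated extension of objects $S_\lambda[i]$ with $i\le0$. So \eqref{span} gives $\D^{p,\ge0}\subset\D^{q,\ge0}$, and in the same way $\D^{p,\le0}\subset\D^{q,\le0}$. Lemma \ref{perverse} gives the opposite inclusions. This proves (2).

Every object of $\D$ has a shift in $\D^{p,\ge0}=\D^{q,\ge0}$, so the $\nabla_\lambda$, $\lambda\in\Lambda^+$, generate $\D$. Together with Proposition \ref{hom}, this proves (1).

If $\mu\not\ge\lambda$, then \eqref{span} and Proposition \ref{hom} give
\[ \Hom^\bullet(S_\mu,\nabla_\lambda)=0=\Hom^\bullet(\triangle_\lambda,S_\mu). \]
In the heart of a $t$-structure, $\Ext^1$ agrees with $\Hom^1$. So by Corollary \ref{triangular} and Proposition \ref{all}, $\cP$ is quasi-hereditary with the stated standard and costandard objects. A simple subobject of $\nabla_\lambda$ is the image of a nonzero map $\triangle_\mu\to\nabla_\lambda$ for some $\mu$, so by Proposition \ref{hom} it equals $S_\lambda$. Finally, Proposition \ref{all} and Theorem \ref{ic} label the simple objects of $\cP$ by $\Lambda^+$ and by $\mathbb{O}$. This gives the bijection in (3).
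\end{proof}

\begin{example} For $n=1$, the map $\pi$ is the blow-up of $\N=\C^2$ at the origin. If $\m$ is the ideal of the origin, then $\nabla_{k\epsilon_1}=\m^k[1]$ for $k\ge0$. The weight $0$ gives $S_0=\cO_\N[1]$, which corresponds to the open orbit with the trivial representation. For $k\ge1$, the sequence
\[ 0\to\cO_\N/\m^k\to\m^k[1]\to\cO_\N[1]\to0 \]
is exact in $\cP$. So $S_{k\epsilon_1}=\m^{k-1}/\m^k$, and $k\epsilon_1$ corresponds to the pair $(\{0\},V_{(k-1)\epsilon_1})$.
\end{example}

\end{document}
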